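# A calculus proof of the inverse formula for the Blaschke-Levy representation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Koldobsky's inverse formula recovers the density $b$ in the representation $F(x)=\int_\Omega |(x,\xi)|^q b(\xi)\,d\xi$ by applying a power of the Laplacian to $F$ and integrating over the unit sphere $\Omega$. We prove this formula, with its norm estimates and under the original hypotheses, by one integration by parts. The proof uses no Fourier transform, spherical harmonics or analytic continuation. Fractional and odd exponents are treated together, and the constant is found by testing the Euclidean norm.

## 1. Introduction

Let $\Omega$ be the unit sphere in $\mathbb R^n$, $n\ge2$, and let $q>0$. A *Blaschke-Levy representation* of an even continuous function $F$, homogeneous of degree $q$, is an equality
$$F(x)=\int_\Omega |(x,\xi)|^q\,b(\xi)\,d\xi,\qquad x\in\mathbb R^n,\tag{1}$$
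with an even function $b\in L_1(\Omega)$. The case $q=1$ goes back to Blaschke [1]. Levy [7] connected such representations of powers of norms with isometric embeddings into $L_q$. Schneider [12] used spherical harmonics to construct and estimate $b$ for $q=1$ and sufficiently smooth $F$, and Goodey and Weil [2] weakened the smoothness assumption.

The main result of Koldobsky's paper [6, Theorems 2 and 3] is an explicit formula for $b$. Suppose that $q$ is not an integer, or that $q$ is odd and $n$ is even. Let $k$ be the least integer for which $s=2k-n-q\ge-1$. If $\Delta^kF$, taken in the sense of distributions, is integrable on $\Omega$, then (1) holds, and $b(\xi)$ is an explicit multiple of
$$\int_\Omega|(\theta,\xi)|^s\,\Delta^kF(\theta)\,d\theta\quad(s>-1),\qquad
\int_{\Omega\cap\xi^\perp}\Delta^kF(\theta)\,d\theta\quad(s=-1).$$

Two methods are known to us for proving formulae of this kind; both are surveyed in [9]. The first, going back to Semyanistyi [13] and used in [6], computes Fourier transforms of homogeneous distributions. In [6] it needs the Fourier transform of $|t|^q$, the relation between the Fourier and Radon transforms, a separate lemma for $s=-1$, and the elimination of polynomial terms. The second decomposes functions into spherical harmonics and evaluates the Funk-Hecke multiplier in every degree; see [10].

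The closest later work is Rubin's [11]. He proves identities for smooth functions which include our Lemma 2 for $n\ge3$ and extend Helgason's inversion formula for the Funk transform [3]. His proof uses the Fourier transform, analytic continuation in the exponent, and a previously established composition formula for cosine transforms.

Our argument is as follows. If $b$ is a monomial containing $\xi_j$, then the function $F$ in (1) is a derivative with respect to $x_j$, and so is $\Delta^kF$. For $\xi=e_1$ and $j\ge2$, the two integrals above vanish on such derivatives. Hence only the value $b(e_1)$ contributes to them, and its coefficient is found by taking $b=1$. Duality then gives the theorem for non-smooth $F$.

This plan is modelled on the proof of the Fourier inversion theorem in Hörmander's book [4, Section 7.1], where an operator is shown to be scalar by examining functions that vanish at a point. The device of integrating monomials by differentiating a power of the Euclidean norm appears in [6, Section 3]; related differentiation formulae are due to Lonke [8]. What is new, as far as we know, is the proof of the inverse formula that results from combining these ideas with Lemma 1.

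Section 2 contains the two lemmas, and Section 3 the inverse formula. In Section 4 we recover its application to subspaces of $L_q$. The results of [6] on sections of star bodies do not depend on the inverse formula and are not considered here.

## 2. Connection between the Blaschke-Levy representation and differentiation

We write $|x|$ for the Euclidean norm, $\partial_j=\partial/\partial x_j$, and $\langle u,v\rangle=\int_\Omega uv$. Throughout, $q>0$ and $k$ is an integer such that
$$s=2k-n-q\ge-1 .$$
For $\xi\in\Omega$ put
$$T_pu(\xi)=\int_\Omega|(\theta,\xi)|^p\,u(\theta)\,d\theta\quad(p>-1),\qquad
T_{-1}u(\xi)=\int_{\Omega\cap\xi^\perp}u(\theta)\,d\theta .$$
When $n=2$, the last integral is a sum over two points. The function $T_pu$ is always even, and $W_p=T_p1$ is a positive constant. We need three standard facts.

**Remark 1.** The form $\langle T_pu,v\rangle$ is the integral of $u(\theta)v(\xi)$ against a positive measure on $\Omega\times\Omega$ which is symmetric in $\theta$ and $\xi$. For $p>-1$ this is evident. For $p=-1$ the measure is an $O(n)$-invariant measure on the set of orthonormal pairs. Since $O(n)$ acts transitively on that set, the measure is determined by its total mass, so interchanging $\theta$ and $\xi$ preserves it.

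By Fubini's theorem, $T_pu$ is therefore defined almost everywhere for $u\in L_1(\Omega)$, the norm of $T_p$ on $L_1(\Omega)$ and on $L_\infty(\Omega)$ is at most $W_p$, and
$$\langle T_pu,v\rangle=\langle u,T_pv\rangle,\qquad u\in L_1(\Omega),\ v\in L_\infty(\Omega).$$

**Remark 2.** For $\rho\in O(n)$ we have $T_pu(\rho\xi)=T_p(u\circ\rho)(\xi)$. If $u$ is smooth, the right-hand side can be differentiated in $\rho$ under the integral sign any number of times. Thus $T_p$ preserves $C^\infty(\Omega)$ and commutes there with the rotation fields $x_i\partial_j-x_j\partial_i$. It therefore commutes with the Laplace-Beltrami operator
$$\Delta_\Omega=\sum_{i<j}(x_i\partial_j-x_j\partial_i)^2 .$$

**Remark 3.** In polar coordinates $x=r\theta$ on $\mathbb R^n\setminus\{0\}$,
$$\Delta\big(r^au(\theta)\big)=r^{a-2}\big(\Delta_\Omega+a(a+n-2)\big)u(\theta),$$
for distributions $u$ as well as for smooth functions. Consequently
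$$\Delta^k(r^qu)=r^{q-2k}Du,\qquad
D=\prod_{j=0}^{k-1}\big(\Delta_\Omega+(q-2j)(q-2j+n-2)\big).\tag{2}$$
Being a polynomial in $\Delta_\Omega$, the operator $D$ is symmetric and commutes with rotations and with $T_s$. Since $q-2j+n-2=2(k-1-j)-s$, its value on the constant function $1$ is
$$d=(-1)^k\prod_{j=0}^{k-1}(2j-q)(2j-s).\tag{3}$$

The first lemma is the integration by parts on which the proof rests.

**Lemma 1.** *Let $V$ be smooth on $\mathbb R^n\setminus\{0\}$ and positively homogeneous of degree $1-n-s$. Then $T_s(\partial_jV)(e_1)=0$ for $j=2,\dots,n$.*

**Proof.** Let $\mu$ be the measure $|x_1|^s\,dx$ if $s>-1$, and Lebesgue measure on the hyperplane $\{x_1=0\}$ if $s=-1$. Take a non-negative function $\chi\in C_c^\infty(0,\infty)$, not identically zero. Integrating first in $x_j$, we see that the $\mu$-integral of
$$\partial_j\big(\chi(|x|)V(x)\big)=\chi(r)\,r^{-n-s}\,(\partial_jV)(\theta)+\chi'(r)\,r^{1-n-s}\,\theta_jV(\theta)$$
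is zero. In both cases the radial factor of $\mu$ in polar coordinates is $r^{n+s-1}dr$, and the angular integral is $u\mapsto T_su(e_1)$. So
$$0=T_s(\partial_jV)(e_1)\int_0^\infty\frac{\chi(r)}r\,dr+T_s(\theta_jV)(e_1)\int_0^\infty\chi'(r)\,dr .$$
The first integral is positive and the second is zero. ∎

We can now invert $T_q$ on polynomials.

**Lemma 2.** *Put $\kappa=d\,W_qW_s$. For every even polynomial $P$, the function $T_qP$ is smooth, and*
$$T_sDT_qP=\kappa P\quad\text{on }\Omega.\tag{4}$$

**Proof.** Smoothness follows from Remark 2. The three operators commute with rotations, so it is enough to check (4) at $e_1$. For $P=1$ it holds by the definition of $\kappa$.

On $\Omega$ we have $\theta_1^2=1-\theta_2^2-\dots-\theta_n^2$. Hence every even polynomial agrees on $\Omega$ with a linear combination of $1$ and monomials $\theta^\alpha$ of even degree $m$ having $\alpha_j\ge1$ for some $j\ge2$. Such a monomial vanishes at $e_1$, so we must show that $T_sDT_q\theta^\alpha$ vanishes there too.

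Apply $\partial^\alpha$ to the equality $\int_\Omega|(x,\theta)|^{q+m}d\theta=W_{q+m}|x|^{q+m}$. As $m$ is even, the $m$-th derivative of $|t|^{q+m}$ is a positive multiple of the continuous function $|t|^q$. Thus, for some constant $c$,
$$\int_\Omega|(x,\theta)|^q\,\theta^\alpha\,d\theta=c\,\partial^\alpha|x|^{q+m},\qquad x\ne0 .$$
By (2), $DT_q\theta^\alpha$ is the restriction to $\Omega$ of
$$c\,\Delta^k\partial^\alpha|x|^{q+m}=\partial_jV,\qquad\text{where }V=c\,\Delta^k\partial^{\alpha-e_j}|x|^{q+m}.$$
The function $V$ is smooth away from the origin and homogeneous of degree $q+1-2k=1-n-s$. Lemma 1 completes the proof. ∎

## 3. The inverse formula

The theorem follows by transposing (4). We allow any $k$ with $s\ge-1$, and we do not assume that $F$ is non-negative.

**Theorem 1.** *Let $q>0$ and $s=2k-n-q\ge-1$, where $k$ is an integer and neither $q$ nor $s$ is an even integer. Let $F$ be an even continuous function on $\mathbb R^n$, homogeneous of degree $q$. Suppose that the distribution $\Delta^kF$ is a function on $\mathbb R^n\setminus\{0\}$ whose restriction $g$ to $\Omega$ belongs to $L_1(\Omega)$. Then $F$ has the representation (1) with*
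$$b=\frac{T_sg}{\kappa},\qquad \kappa=d\,W_qW_s\neq0 .\tag{5}$$
*Moreover,*
$$\|b\|_1\le\frac{W_s}{|\kappa|}\,\|g\|_1,\qquad \|b\|_\infty\le\frac{W_s}{|\kappa|}\,\|g\|_\infty .\tag{6}$$

**Proof.** By (3), $\kappa\ne0$. The function $b$ is even, and Remark 1 shows that it is integrable and satisfies (6).

By (2), the hypothesis on $\Delta^kF$ means that $\langle g,u\rangle=\langle F,Du\rangle$ for all $u\in C^\infty(\Omega)$. Let $P$ be an even polynomial. We use, in this order, Remark 1, the hypothesis with $u=T_sT_qP$, the relation $DT_s=T_sD$, and Lemma 2:
$$\langle T_qT_sg,P\rangle=\langle g,T_sT_qP\rangle=\langle F,DT_sT_qP\rangle=\langle F,T_sDT_qP\rangle=\kappa\langle F,P\rangle .$$
Thus $T_qb-F$ is orthogonal to all even polynomials. It is even, and it is continuous because $q>0$. By the Weierstrass theorem it vanishes on $\Omega$. Homogeneity gives (1) for all $x$. ∎

It remains to express $\kappa$ in the notation of [6]. For $p>-1$, not an even integer, put
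$$C_p=\frac{2^{p+1}\sqrt\pi\,\Gamma((p+1)/2)}{\Gamma(-p/2)} .$$

**Corollary 1** ([6, Theorems 2 and 3]). *Let $H$ be a continuous, non-negative, even function on $\mathbb R^n$, homogeneous of degree 1, and let $q>0$. In each of the following cases, if $g=(\Delta^kH^q)|_\Omega\in L_1(\Omega)$, then $H^q$ has the representation (1) with the stated density, defined for almost every $\xi$.*

*(i) The number $q$ is not an integer, $2k$ is the even one of the numbers $n+[q]$ and $n+[q]+1$, and $s=2k-n-q$. Then*
$$b(\xi)=\frac{(-1)^k\pi}{2(2\pi)^{n-1}C_sC_q}\int_\Omega|(\theta,\xi)|^s\,g(\theta)\,d\theta .$$

*(ii) The number $q$ is odd, $n$ is even, and $k=(n+q-1)/2$. Then*
$$b(\xi)=\frac{(-1)^k\pi}{2(2\pi)^{n-1}C_q}\int_{\Omega\cap\xi^\perp}g(\theta)\,d\theta .$$

*In both the $L_1$ and the $L_\infty$ norm, $\|b\|\le A\|g\|$, where respectively*
$$A=\frac{\pi W_s}{2(2\pi)^{n-1}|C_sC_q|}\qquad\text{and}\qquad A=\frac{\pi^{(n+1)/2}}{\Gamma((n-1)/2)\,(2\pi)^{n-1}|C_q|}.$$

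**Proof.** In case (i) we have $0<|s|<1$, and in case (ii) we have $s=-1$. So Theorem 1 applies to $F=H^q$, and only the constant has to be identified. The usual beta integral gives
$$W_p=\frac{2\pi^{(n-1)/2}\,\Gamma((p+1)/2)}{\Gamma((n+p)/2)}\quad(p>-1),\qquad W_{-1}=\frac{2\pi^{(n-1)/2}}{\Gamma((n-1)/2)} .$$
With the convention $C_{-1}=1$, these equalities and (3) can be written as
$$W_p=2^{-p}\pi^{(n-2)/2}C_p\frac{\Gamma(-p/2)}{\Gamma((n+p)/2)}\quad(p=q,s),\qquad
d=(-4)^k\,\frac{\Gamma((n+s)/2)\,\Gamma((n+q)/2)}{\Gamma(-q/2)\,\Gamma(-s/2)} .$$
The gamma factors cancel in the product, and $\kappa=(-1)^k2^n\pi^{n-2}C_qC_s$. Substitute this in (5) and (6). ∎

**Remark 4.** The factor 2 in the denominator in (ii) is missing from Theorem 3 in the 1996 preprint of [6]. It is necessary: for $n=2$, $q=1$ and $H(x)=|x|$ we have $g=1$, $C_1=-2$ and $b=1/4$. Our bound in this case is accordingly half of the one stated there. The bounds (6) cannot be improved, since they are equalities for $F(x)=|x|^q$.

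## 4. Application to subspaces of $L_q$

For $q$ as in Theorem 1, we also recover the known uniqueness of the representation among even signed measures (see [5] for all $q>0$ other than even integers). Suppose that $\nu$ is a finite even signed measure on $\Omega$ with $\int_\Omega|(x,\xi)|^q\,d\nu(\xi)=0$ for every $x$. By Theorem 1, each even polynomial $P$ has the form $T_qb$ on $\Omega$. Fubini's theorem gives $\int_\Omega P\,d\nu=0$, and so $\nu=0$.

Levy's criterion [7] says that $(\mathbb R^n,\|\cdot\|)$ is isometric to a subspace of $L_q$ if and only if $\|x\|^q=\int_\Omega|(x,\xi)|^q\,d\nu(\xi)$ for some finite, even, non-negative measure $\nu$. Together with uniqueness, this yields the characterization in [6, Section 4].

**Corollary 2.** *Suppose that $F(x)=\|x\|^q$ satisfies the hypotheses of Theorem 1. Then $(\mathbb R^n,\|\cdot\|)$ is isometric to a subspace of $L_q$ if and only if $d\cdot T_sg\ge0$ almost everywhere on $\Omega$. In particular, the condition $d\cdot g\ge0$ is sufficient.*
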